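\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\fn}[1]{f^{\circ #1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Almost Sure Settledness]
{Almost Sure Settledness for Iterated Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quadratic polynomial over a finite field of odd order, and
let $h$ be irreducible.  A conjecture of Boston and Jones predicts that
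the factors of $h\circ\fn j$ which remain irreducible under all further
composition with $f$ account for a proportion of the degree tending to
$1$.  We prove, for every $f$, that the limit is at least $1-n^{-\delta}$
for all but a proportion $\exp(-n^\gamma)$ of the irreducible $h$ of
large degree $n$, with explicit $\gamma,\delta>0$.  The conjecture itself
remains open.  We do prove its measure-theoretic form: for a
post-critically finite quadratic polynomial not conjugate to $x^2$ or
$x^2-2$, almost every element of every coset of the geometric iterated
monodromy group in the arithmetic one is settled, at an exponential rate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be an odd prime power, $f\in\F_q[x]$ a quadratic polynomial, and
$\fn j$ its $j$-fold iterate.  For a monic irreducible $h\in\F_q[x]$, the
factorizations of the polynomials $h\circ\fn j$ describe how the place
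$h$ decomposes in the tower of covers $\fn j:\mathbb P^1\to\mathbb P^1$.
This tower is tamely ramified, and its finite branch points form the
\emph{post-critical set} $P$, the strict forward orbit of the critical
point of $f$.  We put $r=|P|$.  Although the tower is easy to write down,
very little is known about the decomposition of a place in all of its
layers at once.

An irreducible polynomial $g$ is called \emph{stable} if $g\circ\fn j$ is
irreducible for all $j\geq0$.  Let $u_j(h)$ be the proportion of the
degree of $h\circ\fn j$ contributed by irreducible factors which are not
stable.  This sequence is non-increasing; we denote its limit by $u(h)$
and say that $h$ is \emph{settled} if $u(h)=0$.  Boston and Jones
\cite{JB} conjectured that $h=x$ is settled for every quadratic $f$ other
than a monomial.  After enlarging the field and translating, this amounts
to saying that every $h$ is settled, unless its root is a fixed critical
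point of $f$.

The evidence for the conjecture consists of special cases, computations,
and a Markov model for the factorization proposed in \cite{JB}.  Goksel,
Xia and Boston \cite{GXB} found that for certain shapes of the
post-critical orbit some transitions of that model never occur, and
proposed a refinement.  On the group-theoretic side, Cortez and Lukina
\cite{CL} studied the topological density of settled elements, a problem
going back to \cite{BJ}.  The following theorem applies to all $f$ and
assumes no model.  Put
$$
\gamma=\frac1{5(r+7)},\qquad \delta=\frac1{2^{r+13}(r+7)}.
$$

\begin{theorem}\label{thm:1}
Let $f\in\F_q[x]$ be quadratic, with $q$ odd.  If $n$ is large enough in
terms of $r$, then
$$u(h)\leq n^{-\delta}$$
for all monic irreducible $h\in\F_q[x]$ of degree $n$, apart from a
proportion at most $\exp(-n^\gamma)$ of them.
\end{theorem}

This falls short of the conjecture in two ways: it allows an exceptional
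set of $h$, and for the other $h$ it makes $u(h)$ small rather than zero.
It is nevertheless a statement about the whole infinite tower above $h$.
For instance, it yields irreducible factors of $h\circ\fn j$ whose degree
is of order $2^j$ (Corollary \ref{cor:large}).  The general lower bounds
known for the largest factor, which apply to far more $h$, are linear in
$j$; see \cite{GOS} and \cite{Reis}.

Theorem \ref{thm:1} comes from a result which holds over any field $k$ of
characteristic different from $2$.  Let $f\in k[x]$ be quadratic and
post-critically finite.  Its arithmetic and geometric iterated monodromy
groups $A\supset G$ act on the binary rooted tree, and the quantities
$u_j$ and $u$ make sense for any automorphism of that tree (Definition
\ref{def:stable}).  Each coset of $G$ carries a unique $G$-invariant
probability measure.  We call $f$ \emph{special} if it is conjugate to
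$x^2$ or to $x^2-2$.

\begin{theorem}\label{thm:2}
Suppose $f$ is not special, and put $L=r+7$ and $\eta=2^{-r-12}$.  Let
$g$ be a random element of any coset of $G$ in $A$.  For every $m\geq1$,
$$
\Prob\left(u_{2mL}(g)>2\eta^{-1}e^{-\eta m}\right)
\leq m\exp\left(-2^{m/2}\right).
$$
In particular, with probability one, $g$ is settled and $u_j(g)$ tends to
zero exponentially fast.
\end{theorem}

Both special polynomials have to be excluded here (Example
\ref{ex:special}).  Over a finite field they can be treated directly.

The difficulty is that the Frobenius element of a factor of
$h\circ\fn j$ is not uniformly distributed, even when that of $h$ is.
Each step at which the factor stays irreducible imposes constraints, and
these could conceivably accumulate.  We do not try to determine the
transition probabilities.  Instead we exhibit a subgroup $K\subset G$ of
symmetries which survives every step, and show that three consecutive
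splittings enlarge $K$ to all of $G$.  The process therefore starts
afresh, with probability bounded below, within a bounded number of steps.
Subgroups of this kind are familiar from the theory of branch groups
\cite{BGS}, and closely related ones occur in the work of Pink
\cite{Pink}, whose description of $G$ we use.

In \S\ref{sec:prelim} we fix notation, express stability through
discriminants, and dispose of the special polynomials.  The subgroup $K$
is constructed in \S\ref{sec:branch}.  Theorem \ref{thm:2} is proved in
\S\ref{sec:random} and Theorem \ref{thm:1} in \S\ref{sec:primes}, where
we also give an application to number fields.  Some questions are
collected in \S\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms of the binary tree}

Let $T$ be the tree of finite words in the letters $0,1$, and let
$W=\Aut T$, acting on the left.  The \emph{section} $g|_v\in W$ is
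defined by $g(vw)=g(v)\,g|_v(w)$.  We write $(g_0,g_1)$ for the element
which fixes the first level and has sections $g_0,g_1$ there, and
$\sigma$ for the element which changes only the first letter.

If the orbit of $v$ under $g$ has length $m$, the \emph{return map} at
$v$ is
$$g[v]=g^m|_v .$$
Orbit lengths are powers of $2$, and $g[vw]=(g[v])[w]$.

\begin{definition}\label{def:stable}
A vertex $v$ is \emph{stable} for $g$ if $g[v]$ is transitive on every
level of $T$.  We write $u_j(g)$ for the proportion of the vertices of
level $j$ which are not stable, put $u(g)=\lim u_j(g)$, and call $g$
\emph{settled} if $u(g)=0$.
\end{definition}

Stability depends only on the orbit of $v$, and it is inherited by the
descendants of $v$.

Let $\eps_j:W\to\F_2$ be the parity of the permutation induced on level
$j$.  For $j\geq2$ we have
\begin{equation}\label{eq:sign}
\eps_j(g)=\eps_{j-1}(g|_0)+\eps_{j-1}(g|_1).
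\end{equation}
It follows that if $g$ is transitive on level $j-1$ and $v$ lies on that
level, then $\eps_1(g[v])=\eps_j(g)$.  Hence $g$ is transitive on level
$j$ if and only if $\eps_1(g)=\cdots=\eps_j(g)=1$.

For $\kappa\in W$, let $\kappa_v$ be the element which acts as $\kappa$
on the subtree below $v$ and trivially elsewhere.  The $g$-orbit of $v$
comes back to $v$ only at its last step, so
\begin{equation}\label{eq:return}
(\kappa_v\,g)[v]=\kappa\cdot g[v].
\end{equation}
The return maps at the other orbits of the same level are unchanged.

\subsection{Iterated monodromy groups}

After an affine change of coordinate over $k$, we may assume that
$f=x^2+c$.  Put $c_j=\fn j(0)$.  Then $P=\{c_1,\dots,c_r\}$, and
$c_{r+1}=c_{s+1}$ for a unique $s$ with $0\leq s<r$.  The critical point
is periodic exactly when $s=0$.  The special polynomials are those with
$(r,s)=(1,0)$ or $(2,1)$.

Let $t$ be transcendental over $k$, and identify $T$ with the tree formed
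by the roots of the polynomials $\fn j(x)-t$.  The groups $A$ and $G$ are
the images in $W$ of the absolute Galois groups of $k(t)$ and
$k^{\rm sep}(t)$.  Thus $G$ is a closed normal subgroup of $A$.

\begin{theorem}[Pink {\cite[\S\S2--3]{Pink}}]\label{thm:pink}
For a suitable identification of the tree, $G$ is the closed subgroup
generated by the elements $a_1,\dots,a_r$ defined recursively as follows.
If $s=0$, then
$$a_1=(a_r,1)\sigma,\qquad a_i=(a_{i-1},1)\quad(2\leq i\leq r).$$
If $s\geq1$, then
$$a_1=\sigma,\qquad a_{s+1}=(a_s,a_r),\qquad
a_i=(a_{i-1},1)\quad(i\neq1,s+1).$$
\end{theorem}

All sections of elements of $G$ therefore lie in $G$.  When $s\geq1$,
induction on the level shows that each $a_i$ is an involution.  By
(\ref{eq:sign}) and induction on $j$, we have $\eps_j(a_i)=1$ if and only
if $c_j=c_i$.  So the homomorphism
$$\eps=(\eps_1,\dots,\eps_r):G\longrightarrow\F_2^r$$
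sends $a_1,\dots,a_r$ to the standard basis $e_1,\dots,e_r$.  As $G$ is a
pro-$2$ group on $r$ generators, $\ker\eps$ is its Frattini subgroup.  In
particular, a closed subgroup on which $\eps$ is surjective equals $G$.

\subsection{Discriminants and stability}

The next lemma is a form of the stability criterion of \cite{JB}.  The
discriminant formula behind it is the quadratic case of the recursion in
\cite[Prop.~3.2]{AHM}.

\begin{lemma}\label{lem:stable}
Let $g\in A$, and let $v$ be a vertex of level $n$ whose orbit has length
$m$.
\begin{enumerate}
\item[(a)] The vertex $v$ is stable if and only if $\eps_j(g[v])=1$ for
$1\leq j\leq r+1$.
\item[(b)] If $m$ is even, it is enough to check this for
$1\leq j\leq r$.
\item[(c)] If $v$ is not stable, then
$m/2^n\leq2^{-\lfloor n/(r+1)\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the root corresponding to $v$, and lift $g$ to the absolute
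Galois group of $k(t)$.  Then $g^m$ fixes $y$, and $\eps_j(g[v])=0$
exactly when $g^m$ fixes a square root of $D_j=\disc(\fn j(x)-y)$.  For a
monic polynomial $F$ of degree $d$,
$$\disc F(x^2)=(-4)^dF(0)\,(\disc F)^2 .$$
Hence, modulo squares in $k(y)$, we have $D_1\equiv y-c_1$ and
$D_j\equiv c_j-y$ for $j\geq2$.  Every $c_j$ with $j\geq2$ occurs among
$c_2,\dots,c_{r+1}$, which proves (a).  If $m$ is even, then $g^m$ fixes
$\sqrt{-1}$.  So $\eps_{r+1}(g[v])=\eps_{s+1}(g[v])$ even when $s=0$, and
(b) follows.

If $v$ is not stable, neither is any of its ancestors.  By (a), the
return map at such an ancestor is not transitive on level $r+1$, so its
orbits there have length at most $2^r$.  Applying this to the ancestors
at levels $0,\,r+1,\,2(r+1),\dots$ gives (c).
\end{proof}

\subsection{The special polynomials}

The following well-known fact is included for completeness.

\begin{lemma}\label{lem:special}
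Let $Q$ be an odd prime power, $f=x^2$ or $x^2-2$, and
$t_0\in\F_Q\setminus P$.  Then $x-t_0$ is settled over $\F_Q$.
\end{lemma}

\begin{proof}
Write $t_0=z_0$ in the first case and $t_0=z_0+z_0^{-1}$ in the second,
with $z_0\in\F_{Q^2}$.  The roots of $\fn j(x)-t_0$ are the $2^j$
distinct elements $z$, respectively $z+z^{-1}$, with $z^{2^j}=z_0$.
Write $z=z'z''$, where $z'$ has odd order and $z''$ has order $2^\nu$,
and let $2^w$ be the exact power of $2$ dividing $Q^2-1$.  The element
$z'$ is determined by $z_0$ and $j$, and it lies in $\F_{Q^2}$.  So at
most $2^w$ of the roots have $\nu\leq w$.

Suppose $\nu>w$.  Then $Q$ has order $2^{\nu-w+1}$ modulo $2^\nu$, and no
power of $Q$ is $-1$ modulo $2^\nu$.  Hence $z$ and $z+z^{-1}$ both have
degree $2^{\nu-w+1}$ over $\F_Q$.  Taking a square root of $z$ raises
$\nu$ by one, so the minimal polynomial of this root is stable.
Therefore $u_j(x-t_0)\leq2^{w-j}$.
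\end{proof}

\begin{example}\label{ex:special}
For $x^2-2$, the group $G$ is the pro-$2$ dihedral group, and half of its
elements are involutions.  For $x^2$ over $\mathbb R$, the non-trivial
coset of $G$ in $A$ consists of involutions.  An element of finite order
has no stable vertex, so Theorem \ref{thm:2} fails in both cases.
\end{example}

\section{A branching subgroup}\label{sec:branch}

In this section and the next, $f$ is not special; in particular
$r\geq2$.  Subgroups, normal closures and commutator subgroups are
understood to be closed, and $[x,y]=xyx^{-1}y^{-1}$.  For a subgroup
$H\subset G$, put
$$H^\sharp=\{\,g|_0 : g\in H,\ \eps_1(g)=0\,\}.$$
We have $G^\sharp=G$.  Indeed $a_i=a_{i+1}|_0$ for $i<r$, while $a_r$ is
the section at $0$ of $a_1^2=(a_r,a_r)$ if $s=0$, and of
$\sigma a_{s+1}\sigma$ if $s\geq1$.  Consequently, if $H$ is normal in
$G$, then so are $H^\sharp$ and $\{g:(g,1)\in H\}$.

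\begin{proposition}\label{prop:K}
There is a normal subgroup $K$ of $G$, contained in $[G,G]$, such that
the groups $K_1=K^\sharp$, $K_2=K_1^\sharp$, $K_3=K_2^\sharp$ satisfy the
following.
\begin{enumerate}
\item[(i)] $\kappa_v\in K$ for every $\kappa\in K$ and every vertex $v$.
\item[(ii)] $\eps_1$ is non-trivial on $K_1$ and on $K_2$.
\item[(iii)] $K_3=G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I=\{1,\dots,r-1\}\setminus\{s\}$, so that $a_{i+1}=(a_i,1)$ for
$i\in I$.  Let $N$ be the normal closure of $\{a_i:i\in I\}$.  Then
$N\times1\subset G$.  We first construct a normal subgroup
$K\subset[G,G]$ with
\begin{equation}\label{eq:K}
K\times1\subset K\qquad\text{and}\qquad\eps_1(K^\sharp)\neq0 .
\end{equation}

\emph{The case $s=0$.}  Take $K=[G,G]$.  It is normally generated by the
$[a_i,a_j]$ with $i<j$, and such an $i$ lies in $I$.  Choose $b\in G$
fixing the first level with $b|_0=a_j$.  Then
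$([a_i,a_j],1)=[a_{i+1},b]\in K$, so $K\times1\subset K$.  The section of
$[a_2,a_1]$ at $0$ is $a_1$, and $\eps_1(a_1)=1$.

\emph{The case $s=1$.}  Here $r\geq3$ and $I=\{2,\dots,r-1\}$.  Take
$K=[N,G]$, which is normally generated by the $[a_i,a_j]$ with $i\in I$
and $j\neq i$.  Again $([a_i,a_j],1)=[a_{i+1},b]$, where $b=a_{j+1}$ if
$j<r$ and $b=\sigma a_2\sigma$ if $j=r$.  If $i<r-1$, then
$a_{i+1}\in N$.  If $i=r-1$, then $j\neq r-1$, so $b\in N$.  In both
cases the commutator lies in $K$.  Moreover $K$ contains
$[a_2,\sigma]=(a_1a_r,a_ra_1)$, and $\eps_1(a_1a_r)=1$.

\emph{The case $s\geq2$.}  Now $\sigma=a_1\in N$.  Put
$$w=a_2\cdots a_r=(a_1\cdots a_{r-1},\,a_r),\qquad
\tau=\sigma w=a_1\cdots a_r,$$
and let $K$ be the normal closure of $[w,\sigma]=[\sigma,\tau]$.  The
section of $[w,\sigma]$ at $0$ is $a_1\cdots a_{r-1}a_r^{-1}=\tau$, and
$\eps_1(\tau)=1$.  The commutator of $a_2=(\sigma,1)$ with $[w,\sigma]$
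is $([\sigma,\tau],1)$.  It lies in $K$, so $K\times1\subset K$.

This establishes (\ref{eq:K}) in all cases.  Conjugating by $a_1$ gives
$1\times K\subset K$, and (i) follows by induction on the level of $v$.
Also $K\subset K_1$, whence $K_1\subset K_2\subset K_3$; this proves
(ii).

For (iii), choose $\rho\in K_1$ with $\eps_1(\rho)=1$.  If
$g=(g_0,g_1)\in G$, then $[g,\rho]\in K_1$, and its section at $0$ is the
product of $g_0$ and a $G$-conjugate of $g_1^{-1}$.  Taking $g=a_{i+1}$
with $i\in I$, we find that $N\subset K_2$.

If $s=0$, then $a_1\in K_2$, so $a_r=a_1^2|_0\in K_3$.  Thus $K_3=G$.

If $s\geq1$, taking $g=a_{s+1}$ shows that $e_s+e_r\in\eps(K_2)$.  Hence
$\eps(K_2)$ contains the hyperplane $V=\{x\in\F_2^r:x_s=x_r\}$, and it
suffices to find an element of $K_3$ with image outside $V$.  When
$s+1<r$, we have $a_{s+1}\in N\subset K_2$, so $a_s\in K_3$ will do.
Suppose finally that $s+1=r$; then $s\geq2$ since $f$ is not special.
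The Frattini quotient of $G/K_2$ has order at most $2$, so $G/K_2$ is
procyclic.  Being generated by involutions, it has order at most $2$.
Therefore $K_2\supset\eps^{-1}(V)$.  In particular $K_2$ contains
$a_ra_s=(a_sa_{s-1},a_r)$, and $\eps(a_sa_{s-1})\notin V$.
\end{proof}

\section{Random elements of the iterated monodromy group}
\label{sec:random}

Our goal in this section is Theorem \ref{thm:2}.  We say that a random
element $y$ of $W$ is \emph{$H$-invariant} if $hy$ has the same
distribution as $y$ for every $h\in H$.  Since $K\subset[G,G]$, every
$\eps_j$ vanishes on $K$.  So conditioning on the values of the
$\eps_j(y)$ preserves $K$-invariance.

\begin{lemma}\label{lem:restart}
Let $j\geq1$, and let $y$ be a $K$-invariant random element of $W$ with
$$\eps_1(y)=\cdots=\eps_{j-1}(y)=1,\qquad\eps_j(y)=0.$$
With probability $1/4$, the orbit of the vertex $0^{j+2}$ under $y$ has
length $2^{j-1}$.  Conditionally on this event, $y[0^{j+2}]$ is
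$G$-invariant.
\end{lemma}

\begin{proof}
We use the following observation.  If $z$ is $H$-invariant, then
conditionally on $\eps_1(z)=0$, the section $z|_0$ is
$H^\sharp$-invariant; this is because $(hz)|_0=h|_0\,z|_0$ when $z$ fixes
the first level.  If $\eps_1$ is non-trivial on $H$, the event
$\eps_1(z)=0$ has probability $1/2$.

The element $y$ is transitive on level $j-1$.  By (\ref{eq:return}) and
Proposition \ref{prop:K}(i), the return map $y_0=y[0^{j-1}]$ is
$K$-invariant, and $\eps_1(y_0)=\eps_j(y)=0$.  Hence $y_1=y_0|_0$ is
$K_1$-invariant.  By Proposition \ref{prop:K}(ii), with probability $1/2$
we have $\eps_1(y_1)=0$, and then $y_2=y_1|_0$ is $K_2$-invariant.  With
conditional probability $1/2$ we also have $\eps_1(y_2)=0$, and then
$y_3=y_2|_0$ is invariant under $K_3=G$.  These two events together say
precisely that the orbit of $0^{j+2}$ has length $2^{j-1}$, and in that
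case $y_3=y[0^{j+2}]$.
\end{proof}

Recall that $L=r+7$ and $\eta=2^{-r-12}$.

\begin{lemma}\label{lem:gain}
Let $g\in A$, and let $v$ be a vertex which is not stable for $g$.  If
$\kappa$ is Haar distributed in $K$, the expectation of
$u_L(\kappa\cdot g[v])$ is at most $1-\eta$.
\end{lemma}

\begin{proof}
Put $y=\kappa\cdot g[v]$, the return map at $v$ of $\kappa_vg\in A$.  Let
$j$ be the least index with $\eps_j(g[v])=0$; by Lemma
\ref{lem:stable}(a), $j\leq r+1$.  We impose four conditions in
succession.

First, by Lemma \ref{lem:restart}, with probability $1/4$ the orbit of
$0^{j+2}$ has length $2^{j-1}$, and then $y'=y[0^{j+2}]$ is
$G$-invariant.  Second, since $\eps(G)=\F_2^r$ and $r\geq2$, with
probability $1/4$ we have $\eps_1(y')=1$ and $\eps_2(y')=0$.  Given this,
$y'$ is still $K$-invariant.  Third, by Lemma \ref{lem:restart} again,
with probability $1/4$ the orbit of $0^4$ under $y'$ has length $2$, and
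then $y''=y'[0^4]$ is $G$-invariant.  Fourth, with probability $2^{-r}$
we have $\eps_1(y'')=\cdots=\eps_r(y'')=1$.

All four conditions hold with probability $2^{-r-6}$.  When they do, the
orbit of $0^{j+6}$ under $y$ has length $2^j$.  So the orbit of
$v0^{j+6}$ under $\kappa_vg$ has even length, and its return map is
$y''$.  By Lemma \ref{lem:stable}(b), this vertex is stable.  Thus at
least a proportion $2^{-6}$ of level $j+6\leq L$ is stable for $y$.  The
expectation of $1-u_L(y)$ is therefore at least $2^{-r-12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $n\geq mL$ and put $\theta=2^{-m/4}$.  We claim that
\begin{equation}\label{eq:step}
\Prob\big(u_{n+L}(g)>(1-\eta)u_n(g)+\theta\big)
\leq\exp\left(-2^{m/2}\right).
\end{equation}
Let $v_1,v_2,\dots$ be the lexicographically first vertices of the orbits
of $g$ on level $n$, and let $\mu_i$ be the length of the orbit of $v_i$
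divided by $2^n$.  Choose $\kappa_1,\kappa_2,\dots$ Haar distributed in
$K$, independently of each other and of $g$, and put
$$g'=\Big(\prod_i(\kappa_i)_{v_i}\Big)g .$$
The $v_i$ depend only on the action of $g$ on level $n$, and the factor
in parentheses is an element of $G$ acting trivially on that level.
Conditioning on this action, we see that $g'$ has the same distribution
as $g$.  It is therefore enough to prove (\ref{eq:step}) for $g'$.

By (\ref{eq:return}), $g'[v_i]=\kappa_i\,g[v_i]$.  As all the $\eps_j$
vanish on $K$, the vertex $v_i$ is stable for $g'$ exactly when it is
stable for $g$.  Hence $u_n(g')=u_n(g)$, and
$$u_{n+L}(g')=\sum_{v_i\text{ not stable}}
\mu_i\,u_L\big(\kappa_i\,g[v_i]\big).$$
Now fix $g$.  The terms of this sum are independent, the $i$th takes
values in $[0,\mu_i]$, and by Lemma \ref{lem:gain} the sum has
expectation at most $(1-\eta)u_n(g)$.  By Lemma \ref{lem:stable}(c), each
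$\mu_i$ occurring in it is at most $2^{-m}$, so $\sum\mu_i^2\leq2^{-m}$.
Hoeffding's inequality \cite{Hoe} bounds the probability that the sum
exceeds its expectation by more than $\theta$ by
$$\exp\Big(-2\theta^2\big/\sum\mu_i^2\Big)
\leq\exp\left(-2^{m/2}\right).$$
(If the sum is empty there is nothing to prove.)  Averaging over $g$
gives (\ref{eq:step}).

Apply (\ref{eq:step}) for $n=mL,(m+1)L,\dots,(2m-1)L$.  Outside an event
of probability at most $m\exp(-2^{m/2})$, we obtain
$$u_{2mL}(g)\leq(1-\eta)^m+\theta/\eta\leq2\eta^{-1}e^{-\eta m}.$$
The last assertion of the theorem follows from the Borel--Cantelli lemma
and the monotonicity of $u_j$.
\end{proof}

\section{Decomposition of primes}\label{sec:primes}

We now take $k=\F_Q$, with $Q$ odd.  Let $C\subset A$ be the coset of $G$
lying over the Frobenius automorphism of $k^{\rm sep}/k$.  For
$t_0\in\F_Q\setminus P$, the action of Frobenius on the tree of preimages
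of $t_0$ is given by an element $g_{t_0}\in C$, well defined up to
conjugacy.  Its orbits on level $j$ correspond to the irreducible factors
of $\fn j(x)-t_0$, and stable orbits correspond to stable factors.  Hence
$u_j(x-t_0)=u_j(g_{t_0})$.

The following more precise form of Theorem \ref{thm:1} is uniform in the
characteristic.

\begin{proposition}\label{prop:Q}
Suppose $f\in\F_Q[x]$ is not special and $Q$ is large enough in terms of
$r$.  There is an integer $j_0$ with $2^{j_0}\leq\log Q$ such that
$$u_{j_0}(x-t_0)\leq(\log Q)^{-\delta}$$
for all but at most $Q\exp(-(\log Q)^\gamma)$ elements $t_0\in\F_Q$.
\end{proposition}

\begin{proof}
Let $m$ be the largest integer for which $M=2mL+r+1$ satisfies
$2^M\leq\frac14\log Q$, and put $j_0=2mL$.  Then
\begin{equation}\label{eq:m}
2^m\gg_r(\log Q)^{1/(2L)} .
\end{equation}
Let $G_M$ and $C_M$ be the images of $G$ and $C$ on level $M$, so that
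$|C_M|=|G_M|\leq2^{2^M}\leq Q^{1/4}$.  By Lemma \ref{lem:stable}(a), the
value of $u_{j_0}(g)$ depends only on the action of $g$ on level $M$.
Let $B\subset C_M$ be the set where $u_{j_0}>2\eta^{-1}e^{-\eta m}$.  It
is invariant under conjugation, and by Theorem \ref{thm:2},
$$|B|/|G_M|\leq m\exp\left(-2^{m/2}\right).$$

The geometric Galois closure $X$ of $\fn M$ is a tame $G_M$-cover of
$\mathbb P^1$ with at most $r+1$ branch points.  Its genus thus satisfies
$2g_X\leq(r-1)|G_M|+2$.  As in the usual proof of the Chebotarev density
theorem \cite[\S6.4]{FJ}, each $g\in C_M$ defines a twist $X^g$ of $X$
over $\F_Q$.  Each $t_0\notin P$ whose Frobenius class lies in $B$
accounts for exactly $|G_M|$ points of $\coprod_{g\in B}X^g(\F_Q)$.  By
the Weil bound, the number of these $t_0$ is at most
$$\frac{|B|}{|G_M|}\left(Q+1+2g_X\sqrt Q\right)
\leq2Qm\exp\left(-2^{m/2}\right).$$
We add to them the $r$ elements of $P$.  Since $\gamma<1/(4L)$, it
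follows from (\ref{eq:m}) that the total is at most
$Q\exp(-(\log Q)^\gamma)$ for large $Q$.  For every other $t_0$,
$$u_{j_0}(x-t_0)\leq2\eta^{-1}e^{-\eta m}
\ll_r(\log Q)^{-\eta/(2L\log2)} .$$
As $\delta=\eta/(2L)$ and $\log2<1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $Q=q^n$, and let $t_0\in\F_Q$ be a root of $h$.  The norm from $\F_Q$
to $\F_q$ matches the irreducible factors of $\fn j(x)-t_0$ with those of
$h\circ\fn j$.  It multiplies degrees by $n$ and preserves stability, so
$u_j(h)=u_j(x-t_0)$.  Each $h$ has $n$ roots, and at least $Q/2$ elements
of $\F_Q$ have degree $n$ over $\F_q$.  If $f$ is special, we conclude by
Lemma \ref{lem:special}.  Otherwise, Proposition \ref{prop:Q} gives
$u(h)\leq u_{j_0}(h)\leq(n\log q)^{-\delta}$ outside a proportion at most
$2\exp(-(n\log q)^\gamma)$ of the $h$.  Since $\log q\geq\log3>1$, this
implies the theorem.
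\end{proof}

\begin{corollary}\label{cor:large}
Suppose $f\in\F_q[x]$ is not special and $n$ is large enough in terms of
$r$.  All but a proportion $\exp(-n^\gamma)$ of the monic irreducible $h$
of degree $n$ have the following properties for every $j\geq0$.  At least
a proportion $1-n^{-\delta}$ of the degree of $h\circ\fn j$ is carried by
at most $n\log q$ irreducible factors, and some irreducible factor has
degree at least $2^j/\log q$.
\end{corollary}

\begin{proof}
Take $h$ with $u_{j_0}(h)\leq n^{-\delta}$, where $2^{j_0}\leq n\log q$.
For $j\leq j_0$ there are at most $2^{j_0}$ factors, each of degree at
least $n$.  For $j>j_0$, compose the stable factors of $h\circ\fn{j_0}$
with $\fn{(j-j_0)}$; each resulting factor has degree at least
$n2^{j-j_0}$.
\end{proof}

Finally, let $k$ be a number field, $f\in k[x]$ a post-critically finite
quadratic polynomial, and $\alpha\in k\setminus P$.  The Galois group
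$\Gamma$ of the field generated by the iterated preimages of $\alpha$ is
a closed subgroup of $A$.  By \cite[Thm.~1.1]{AHM} this field is finitely
ramified, so all but finitely many primes $\mathfrak p$ of $k$ have a
Frobenius class $g_{\mathfrak p}$ in $\Gamma$.

\begin{corollary}\label{cor:nf}
Suppose $f$ is not special and $\Gamma\cap G$ is open in $G$.  Then
almost every element of $\Gamma$ is settled.  For every $\xi>0$, the
primes with $u(g_{\mathfrak p})\geq\xi$ have density zero.
\end{corollary}

\begin{proof}
Each coset of $\Gamma\cap G$ in $\Gamma$ is open in a coset of $G$, so
its unsettled elements form a null set by Theorem \ref{thm:2}.
Integrating over the cosets gives the first assertion.  The sets
$\{g\in\Gamma:u_j(g)\geq\xi\}$ are invariant under conjugation, and they
are open and closed by Lemma \ref{lem:stable}(a).  They decrease to the
null set $\{u\geq\xi\}$.  Now apply the Chebotarev density theorem to
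each of them.
\end{proof}

\section{Settled Frobenius elements: questions}\label{sec:questions}

Theorem \ref{thm:2} cannot be strengthened to a statement about every
element of a coset: the identity is not settled, and when $s\geq1$
neither are the generators $a_i$.  Frobenius elements lie in countably
many conjugacy classes, so no measure-theoretic statement decides the
conjecture of Boston and Jones.  Our transfer from Haar measure to
Frobenius elements uses only about $\log_2\log Q$ levels of the tree, and
it leaves even the following open.

\begin{question}
Is $u(h)=0$ for a set of irreducible $h$ of density one?
\end{question}

The exponent $\delta$ is exponentially small in $r$, because stability
imposes $r$ conditions on quadratic characters.  Our results therefore
say nothing when $r$ is large compared with $\log Q$, as is expected for
most $f$ over a large prime field.

\begin{question}
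Is there a constant $c_0>0$ such that $u(x)\leq1-c_0$ for most quadratic
polynomials over $\F_p$, as the prime $p$ tends to infinity?
\end{question}

\end{document}
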